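# Attraction to a self-produced signal can accelerate invasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambino, Gargano, Rizzo and Sciacca introduced a chemotaxis model of tissue damage and asked whether localized damage spreads at the speed $s^*$ predicted by linearization. We prove that it never spreads more slowly, and that it spreads exactly at speed $s^*$ when chemotaxis is weak. In general, however, the answer is no: attraction to the self-produced signal can make compactly supported data spread arbitrarily many times faster than $s^*$. For the same parameters, smaller data spread exactly at speed $s^*$, so the model has no single spreading speed. By contrast, we prove that attraction never accelerates bounded solutions of the parabolic–elliptic Keller–Segel–FKPP equation, as conjectured by Salako, Shen and Xue.

## 1. Introduction and results

The model of [1], posed for $x\in\mathbb R$, is

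$$
\begin{aligned}
h_t&=\sigma(1-h-d)+\rho d-\alpha mh, & d_t&=\alpha mh-\eta d,\\
m_t&=m_{xx}-(bm)_x+\frac{c}{1+c}-m, & c_t&=Dc_{xx}+rd-\mu c,
\end{aligned}
\qquad b=\frac{\chi\kappa^2c_x}{(\kappa+c)^2}.\tag{1}
$$

Here $h$ is functional tissue, $d$ is damaged tissue, $m$ is macrophage activity and $c$ is the attracting signal. We have $\chi\ge0$, all other parameters are positive, and $\eta>\rho$. (In [1], $\eta=\delta+\rho$, $D=D_c$ and $\chi=\chi_0$.) We always assume
$$R:=\frac{\alpha r}{\eta\mu}>1 .$$

Let $\lambda(\gamma)$ be the largest real root of $A_dA_mA_c=\alpha r$, where
$$A_d=\lambda+\eta,\qquad A_m=\lambda+1-\gamma^2,\qquad A_c=\lambda+\mu-D\gamma^2 .$$
At this root $\lambda$ and all three factors are positive. The *linear speed* is $s^*=\min_{\gamma>0}\lambda(\gamma)/\gamma$. Unless stated otherwise, $\gamma,\lambda,A_d,A_m,A_c$ denote the values at a minimizer.

A datum is *localized* if $1-h_0,d_0,m_0,c_0\in C_c^\infty(\mathbb R)$, all four components are nonnegative, $h_0+d_0\le1$, and $(d_0,m_0,c_0)\not\equiv0$. The lower and upper spreading speeds of its solution are

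$$
\begin{aligned}
s_-&=\sup\Big\{s:\ \liminf_{t\to\infty}\inf_{|x|\le st}\min(d,m,c)>0\Big\},\\
s_+&=\inf\Big\{s:\ \lim_{t\to\infty}\sup_{|x|\ge st}(1-h+d+m+c)=0\Big\}.
\end{aligned}
$$

### Previous results

The bound $s_+\le s^*$ is proved in [1] for $\chi=0$. No lower bound is proved there, and no bound at all for $\chi>0$. The simulations in [1] detect no effect of $\chi$ on the speed. The resulting pulled-front conjecture, $s_-=s_+=s^*$, is left open.

The same question has been studied extensively for the Keller–Segel–FKPP equation
$$u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(1-u),\qquad 0=\Delta v-\Lambda v+u,\tag{2}$$
with $\Lambda>0$. Its linear speed is $2$.

- On the line, chemotaxis does not slow spreading [2, 3].
- Salako, Shen and Xue [3] proved that the speed is $2$ when $0<\chi<1$, with a further restriction if $\Lambda<1$. They conjectured that attraction never increases it. Shen and Xue [4] treated the fully parabolic system under a smallness condition.
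- For strong attraction there is numerical evidence that the speed is still $2$ [5]. See [6] for an account from 2026.

The accelerations known to me come from repulsion [7, 8] or from consumption of an attractant that is already present ([9, 10], and numerically [11]).

### New results

**Theorem 1 (acceleration, and two speeds in one system).** Fix $\sigma,\rho,r,\kappa>0$ and $\beta>1$. For large $R$ let
$$\eta=R^6,\quad D=R^{12},\quad \mu=R^{17},\quad \alpha=R^{24}/r,\quad \chi=2\beta R^{18}/r .$$
Then $s^*=(2+o(1))\sqrt R$ as $R\to\infty$. There is $C=C(\beta)$ such that, for every sufficiently large $R$, some localized datum $(h_0,0,m_0,0)$ has the following properties.

**(a)** Its solution satisfies $C^{-1}R^3\sqrt{\log R}\le s_-\le s_+\le CR^3\sqrt{\log R}$.

**(b)** For all sufficiently small $\varepsilon>0$, the solution with datum $(h_0,0,\varepsilon m_0,0)$ satisfies $s_-=s_+=s^*$.

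Every datum in the explicit class (8) below works. To my knowledge this is the first proof that attraction to a self-produced signal can accelerate invasion into an unstable state. Data of opposite signs are known to select different speeds in the Nagumo equation [12]. Here both data are nonnegative and differ only in amplitude.

For the next result put
$$\Gamma=\frac{\chi r}{\eta\sqrt{D\mu}},\qquad \Theta=R(1+\sigma+\rho+\log R).$$

**Theorem 2 (linear selection).** Consider any parameters with $R>1$ and any localized datum.

**(i)** For every $\chi\ge0$ we have $s_-\ge s^*$.

**(ii)** There is an absolute constant $\varepsilon_0>0$ with the following property. Suppose $\Gamma\Theta^2\le\varepsilon_0\min(A_ms^*,\Theta)$. Suppose also that either $\eta\Gamma<1/8$, or $d_0=c_0=0$ and $\alpha m_0\le1$. Then $s_-=s_+=s^*$.

In particular, with the other parameters fixed, the conjecture of [1] holds for all localized data when $\chi$ is zero or sufficiently small.

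**Theorem 3 (no acceleration for Keller–Segel–FKPP).** Let $\chi\ge0$, $\Lambda>0$ and $n\ge1$. Let $(u,v)$ be a global bounded solution of (2) on $\mathbb R^n$ with $0\le u_0\in C_c(\mathbb R^n)$ and $u_0\not\equiv0$. Then $u$ spreads exactly at speed $2$:
$$\lim_{t\to\infty}\sup_{|x|\ge st}u=0\quad(s>2),\qquad \liminf_{t\to\infty}\inf_{|x|\le st}u>0\quad(0\le s<2).$$
For $n=1$, all such data give global bounded solutions.

**The mechanism.** In (2) attraction is reciprocal, so a cluster exerts no net force on itself. In (1) signal is produced only where macrophages meet functional tissue. A dense cluster destroys the tissue beneath it, so the signal comes from its leading edge. The resulting drift is about $\beta=\chi r/(2D\eta)$ times the speed of the front. If $\beta>1$ the cluster cannot be left behind, and its diffusive tail keeps forcing the front forward. The role of depletion recalls the bands of Keller and Segel [9].

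**Scope.** The parameters in Theorem 1 are extreme and are not claimed to be physiological. We do not prove convergence to travelling waves, equality of $s_-$ and $s_+$ in Theorem 1(a), or sharpness of the conditions in Theorem 2(ii).

## 2. Preliminaries

Write $q=1-h$, $\sigma_0=\min(\sigma,\rho)$ and $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

**Lemma 4.** A localized datum generates a unique global smooth solution. It is nonnegative and bounded, with $h+d\le1$. Moreover:

1. We have $\|c\|_\infty\le\max(\|c_0\|_\infty,r/\mu)$ and $|b|\le\eta\Gamma+\chi e^{-\mu t}\|c_0'\|_\infty$.
2. If $|b|\le B$ with $B\ge1$, then $\|m\|_\infty\le CB^2(\|m_0\|_\infty+\|c\|_\infty)$, with $C$ absolute.
3. The functions $m,c,c_x$ are uniformly Hölder continuous. Also $m>0$ for $t>0$, and $\inf_{t\ge1,\,x\in\mathbb R}h>0$.
4. The functions $q,d,m,c,c_x$ decay faster than any exponential in $x$, locally uniformly in $t$.

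*Proof.* Local existence and uniqueness follow by contraction in the Duhamel formulas, with $h,d,m,c,c_x$ bounded and uniformly continuous. Nonnegativity and $h+d\le1$ follow as in [1], and smoothness follows from parabolic regularity. Item 1 follows from $d\le1$ and $\|\partial_xG_t\|_1=(\pi t)^{-1/2}$.

For item 2 put $P=\|m_0\|_\infty+\|c\|_\infty$ and $\psi=e^{-|x-x_0|/4B}$. Since $\psi''+b\psi'\le\psi/2$, we get $\int m\psi\le16BP$. For $\tau=1/(16B^2)$ we have $G_\tau(\cdot-x_0)\le CB\psi$. Duhamel's formula on $[(t-\tau)_+,t]$ then gives
$$\|m(t)\|_\infty\le CB^2P+\tfrac12\sup_{t'\le t}\|m(t')\|_\infty .$$
This proves item 2 and global existence.

Item 3 follows from the Duhamel formulas, the strong maximum principle, and $h_t\ge\sigma_0(1-h)-\alpha\|m\|_\infty h$. For item 4, apply Gronwall's inequality to the Duhamel formulas with weights $\min(e^{\pm kx},n)$, and let $n\to\infty$. ∎

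We have $d\le q$ and $q_t\le\alpha m-\sigma_0q$. Together with item 3, this gives
$$\text{if }\int_{|x|\ge st}(m+c)\,dx\to0\ \text{ for all }s>s_0,\ \text{ then }s_+\le s_0.\tag{3}$$

## 3. The lower bound: proof of Theorem 2(i)

Let $I(t,x)=\int_{x-1}^{x+1}m(t,y)\,dy$. Since $I>0$ for $t>0$, Theorem 2(i) follows from the next statement, which is also needed in Section 5. The strategy of linearizing wherever the solution is small is that of [2, 3].

**Proposition 5.** Fix a solution and $0<s<s^*$. There are $t_0,k,\theta_1>0$ such that
$$\min(d,m,c)(t',x')\ge k\min(I(t,x),\theta_1)$$
whenever $t\ge t_0$, $t'\ge t+1$ and $|x'-x|\le s(t'-t)$.

*Proof.* **Step 1: positivity.** For each $M>1$ there is $k_M>0$ such that
$$\min(d,m,c)(t',x')\ge k_MI(t,x)\qquad(t\ge1,\ \ 1\le t'-t\le M,\ \ |x'-x|\le M).\tag{4}$$
Indeed, on bounded time intervals the fundamental solution of $\partial_t-\partial_x^2+\partial_x(b\,\cdot)$ has a Gaussian lower bound depending only on $\|b\|_\infty$ [13]. This bounds $m$ below from time $t+\frac14$ on. The equation for $d$ and the lower bound on $h$ then bound $d$ below from time $t+\frac12$ on. Duhamel's formula then bounds $c$.

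**Step 2: small local mass forces a nearly undamaged state.** Given $M,\vartheta>0$, there are $\theta_0,t_0>0$ such that $t\ge t_0$ and $I(t,x)\le\theta_0$ imply
$$q+c+|b|\le\vartheta\quad\text{on }[t,t+M]\times[x-M,x+M].\tag{5}$$

To see this, suppose $t_n\to\infty$ and $I(t_n,x_n)\to0$. Along a subsequence, the translates of $(m,c,c_x)$ by $(t_n,x_n)$ converge locally uniformly on $\mathbb R^2$ to some $(\bar m,\bar c,\bar c_x)$. By (4), $\bar m=0$ for $t\le-1$. The Duhamel formulas for $d$ and $c$ give
$$\|\bar c(t)\|_\infty\le R\sup_{\tau\le t}\|\bar m(\tau)\|_\infty .$$
The Duhamel formula for $\bar m$ and Gronwall's inequality now give $\bar m\equiv\bar c\equiv0$. Since $q_t\le\alpha m-\sigma_0q$, the translates of $q$ also tend to $0$ locally uniformly. This proves (5).

**Step 3: linear growth.** The linearized system is
$$d_t=\alpha m-\eta d,\qquad m_t=m_{xx}+c-m,\qquad c_t=Dc_{xx}+rd-\mu c .$$
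Let $P(T,y)$ be the $m$-component of its solution with datum $(0,\delta_0,0)$. We claim that for some $T\ge1$,
$$P(T,y)\ge2\qquad\text{for }|y|\le sT+2 .$$

All terms of the Duhamel series are nonnegative. Keeping only the term with $j$ cycles $m\to d\to c\to m$ gives
$$P(T,y)\ge(\alpha r)^j\iint\frac{t_m^{\,j}\,t_d^{\,j-1}\,t_c^{\,j-1}}{j!\,((j-1)!)^2}\,e^{-t_m-\eta t_d-\mu t_c}\,G_{t_m+Dt_c}(y)\,dt_d\,dt_c ,$$
where $t_m=T-t_d-t_c$ and all three times are positive.

Take $T=j(A_d^{-1}+A_m^{-1}+A_c^{-1})$ and $\tau=j(A_m^{-1}+DA_c^{-1})$. At the minimizer $\lambda'(\gamma)=\lambda/\gamma=s^*$, so differentiating $A_dA_mA_c=\alpha r$ gives $s^*T=2\gamma\tau$. Restrict the integral to a unit square around the point $t_i=j/A_i$. At that point
$$3j-t_m-\eta t_d-\mu t_c=\lambda T-\gamma^2\tau=\gamma^2\tau .$$
Stirling's formula therefore gives, for $|y|\le sT+2$,
$$\log P(T,y)\ge\frac{(s^*T)^2-y^2}{4\tau}-O(\log j).$$
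The right side tends to infinity with $j$, which proves the claim.

**Step 4: amplification.** Fix this $T$. Suppose (5) holds with $M\ge T$, and translate $(t,x)$ to $(0,0)$. Put $I=I(0,0)$.

Let $V$ solve the linearized system with datum $(0,m(0)\mathbf 1_{[-1,1]},0)$. Let $\tilde V$ solve, with the same datum, the equations for $(d,m,c)$ in (1) with $h$, $b$ and $1/(1+c)$ regarded as given coefficients. That linear system preserves positivity, so $m\ge\tilde V_m$.

The difference $\tilde V-V$ solves the same linear system with zero datum and forcing terms $-\alpha qV_m$ and $-(bV_m)_x-cV_c/(1+c)$. On $[0,T]$ we have $\int e^{|x|}|V|\le CI$. Hence $qV_m$, $bV_m$ and $cV_c$ have $L^1$ norms at most $C(\vartheta+e^{-M})I$. By Duhamel's formula and Gronwall's inequality,
$$\|(\tilde V-V)(T)\|_1\le C(\vartheta+e^{-M})I,$$
with $C$ independent of $\vartheta$, $M$ and the base point. Choose $\vartheta$ small and $M$ large. Step 3 then gives $I(T,x')\ge2I$ for $|x'|\le sT$.

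By Step 2 this applies whenever $t\ge t_0$ and $I(t,x)\le\theta_0$. When $I(t,x)>\theta_0$ we use (4) instead. So for some $\theta_1>0$,
$$I(t+T,x')\ge\min(2I(t,x),\theta_1)\qquad(t\ge t_0,\ \ |x'-x|\le sT).$$
Iterate this inequality and apply (4) once more. ∎

## 4. The upper bound: proof of Theorem 2(ii)

Put $\varpi=e^{\gamma x-\lambda t}$ and $J(t)=\int\varpi\,(A_md/\alpha+m+c/A_c)\,dx$. The linear terms cancel, leaving
$$J'=\int\varpi\Big(\gamma bm-A_mmq-\frac{c^2}{1+c}\Big)dx.\tag{6}$$
We show that the depletion term absorbs the chemotactic term.

**Kernel bounds.** On $(t_0,t)\times\mathbb R$, let $\|\cdot\|$ be either the norm of $L^2(\varpi\,dx\,dt)$ or the sup norm. In the first case, space-time convolution with a kernel $k$ has operator norm at most
$$[k]=\int_0^\infty\!\!\int_{\mathbb R}|k|\,e^{\gamma x/2-\lambda t/2}\,dx\,dt .$$
In the second case the same holds with $\gamma$ and $\lambda$ replaced by $0$.

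Let $E_m=e^{-t}G_t$ and $E_c=e^{-\mu t}G_{Dt}$. Split $E_m=E^0+E^1$ with $E^0=e^{-4Rt}E_m$. The integrals of $G_t$, $|\partial_xG_t|$ and $|\partial_tG_t|$ against $e^{\gamma x/2-\gamma^2t/4}dx$ are at most
$$1,\qquad \gamma/2+(\pi t)^{-1/2},\qquad \gamma^2/4+1/t,$$
respectively. Since $\gamma^2\le\lambda+1$, we have $1+\lambda/2-\gamma^2/4\ge\frac14\max(3,2+\gamma^2)$. After scaling, $D\gamma^2\le\lambda+\mu$ gives the same inequality for $E_c$. Therefore
$$[E_m],\ [\mu E_c]\le\tfrac43,\qquad[\partial_xE_m]\le2,\qquad[\partial_xE_c]\le\frac2{\sqrt{D\mu}},$$
$$[E^0]\le\frac1{4R},\qquad[\partial_tE^1]\le3+\log(1+6R).$$

**Controlling $m$ by $q$.** Suppose $|b|\le1/8$ on $(t_0,t)\times\mathbb R$. Let $C'$ denote constants arising from the data at time $t_0$. They are finite by Lemma 4 and do not depend on $t$.

Put $y=\alpha mh$. Up to data terms,
$$c=\frac R\alpha\,\mathcal K*y,\qquad \mathcal K=\mu E_c*_t\eta e^{-\eta t}\ge0,\qquad[\mathcal K]\le\tfrac43 .$$
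Again up to data terms,
$$0\le m\le E_m*c+\tfrac18|\partial_xE_m|*m .$$
The equation for $h$ gives $q_t\le y\le q_t+(\sigma+\rho)q$. Since $E^1$ vanishes at time $0$, integration by parts in time yields
$$0\le E^1*y\le\big(|\partial_tE^1|+(\sigma+\rho)E^1\big)*q .$$
Also $\|E^0*y\|\le\alpha\|m\|/(4R)$. Combining these estimates,
$$\alpha\|m\|\le C'+\big(\tfrac13+\tfrac14\big)\alpha\|m\|+C\Theta\|q\| .$$
Together with the bound on $[\partial_xE_c]$, this gives an absolute constant $C_0\ge1$ such that
$$\alpha\|m\|\le C_0\Theta\|q\|+C',\qquad\|b\|\le2\Gamma\alpha\|m\|+C'.\tag{7}$$

**The drift is small.** If $\eta\Gamma<1/8$, Lemma 4 gives $|b|\le1/8$ after some time $t_0$.

Suppose instead that $d_0=c_0=0$ and $\alpha m_0\le1$. Take $t_0=0$ and use the sup norm. The two constants $C'$ in (7) may then be taken to be $3$ and $0$. So, as long as $|b|\le1/8$,
$$|b|\le2\Gamma(C_0\Theta+3)\le8C_0\varepsilon_0\le\tfrac1{16}$$
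for small $\varepsilon_0$. By continuity, $|b|\le1/8$ for all time.

**Conclusion.** Now use the weighted norm. Since $\alpha m\ge q_t$,
$$\alpha\iint\varpi\,mq\ge\iint\varpi\,qq_t\ge\frac\lambda2\|q\|^2-C' .$$
Integrate (6), and use (7), the Cauchy–Schwarz inequality and $\lambda=\gamma s^*$. This gives
$$J(t)\le C'(1+\|q\|)-\frac\gamma\alpha\Big(\frac{A_ms^*}2-2C_0^2\Gamma\Theta^2\Big)\|q\|^2 .$$
The bracket is positive if $\varepsilon_0<1/(4C_0^2)$, so $J$ is bounded. Hence
$$\int_{x\ge st}(m+c)\,dx\le C'e^{-\gamma(s-s^*)t}.$$
The same argument applies to the reflected solution. By (3), $s_+\le s^*$. ∎

## 5. Acceleration: proof of Theorem 1

In this section $R$ is large. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $R\to\infty$ and are uniform in all time and space variables.

### 5.1 The linear speed and part (b)

The dispersion relation reads
$$(1+\lambda R^{-6})(\lambda+1-\gamma^2)(1+\lambda R^{-17}-\gamma^2R^{-5})=R .$$
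For $\gamma\le3\sqrt R$ it gives first $\lambda=O(R)$ and then $\lambda=\gamma^2+(1+o(1))R$. For larger $\gamma$ we have $\lambda/\gamma>\gamma-1/\gamma$. Hence $s^*\sim2\sqrt R$ and $A_m\sim R$.

Since $\Gamma=2\beta R^{-5/2}$, we have $\Gamma\Theta^2\to0$. So part (b) follows from Theorem 2(ii) as soon as $\varepsilon\alpha m_0\le1$.

### 5.2 Rescaling

Put $\nu=1/\log R$ and $\ell=\sqrt{\nu R}$. Use $\eta t$ as the new time and $\sqrt{\nu\eta}\,x$ as the new space variable. Set $u=\alpha m/\eta$ and $w=\mu c/r$. Keeping the names $t,x,b$, we obtain
$$
\begin{aligned}
h_t&=R^{-6}[\sigma(1-h-d)+\rho d]-uh,& d_t&=uh-d,\\
u_t&=\nu u_{xx}-(bu)_x+F-R^{-6}u,& R^{-11}w_t&=\ell^2w_{xx}+d-w .
\end{aligned}
$$
Speed $1$ in these variables corresponds to speed $R^3\sqrt{\log R}$ in (1).

Take any localized datum that is even about $x=-R$, has $d_0=w_0=0$, and satisfies
$$
\begin{gathered}
h_0=0\text{ on }[-R,0],\qquad h_0=1\text{ on }[1,\infty),\\
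u_0\le R^2,\qquad u_0=0\text{ on }[0,\infty),\qquad\int_{-1}^0u_0\,dx\ge R .
\end{gathered}\tag{8}
$$
This describes a lesion with macrophages at its rim. Since $c\le rR^{-17}$,
$$b=2\beta\ell^2\big(1+O(R^{-17})\big)w_x,\qquad\tfrac12R^{-5}w\le F\le R^{-5}w .$$

Lemma 4, with $B=\eta\Gamma=2\beta R^{7/2}$, gives $u=O(R^9)$. Hence $d_t=O(R^9)$. Setting $d=0$ for negative times, we have
$$w(t)=\int_0^\infty e^{-\tau}\,G_{\ell^2\tau}*d(t-R^{-11}\tau)\,d\tau.\tag{9}$$
Replacing $d(t-R^{-11}\tau)$ by $d(t)$ changes $w$ and $\ell w_x$ by $O(R^{-2})$. Therefore
$$
\begin{aligned}
w(t,x)&=\frac1{2\ell}\int e^{-|x-y|/\ell}d(t,y)\,dy+O(R^{-2}),\\
b(t,x)&=\beta\int\operatorname{sgn}(y-x)\,e^{-|x-y|/\ell}d(t,y)\,dy+O(R^{-1}).
\end{aligned}\tag{10}
$$

### 5.3 The front and the region ahead of it

Put $K=\nu^{-2}$ and $v=\nu^{1/4}$. Define
$$N(t,x)=\int_x^\infty u\,dy,\qquad H(t,x)=\int_0^tu\,d\tau,\qquad g=h_0e^{-H},\qquad Q(t,x)=\int_x^\infty(1-g)\,dy .$$
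Thus $g\le h$ is the tissue that has never been damaged. The function $N$ satisfies
$$N_t=\nu N_{xx}-bN_x-R^{-6}N+\int_x^\infty F\,dy.\tag{11}$$

Let $\xi(t)$ be the least $x\ge0$ with $N(t,x)\le K$. It vanishes for small $t$, and it is continuous because $u>0$ for $t>0$. Define the *front* by
$$X(t)=\max_{0\le\tau\le t}\,[\xi(\tau)+v(t-\tau)].$$
Then $X$ is continuous, $X(0)=0$, $X(t)-vt$ is nondecreasing, and $N(t,X(t))\le K$. In particular
$$\int_0^te^{X(\tau)/R}\,d\tau\le\frac Rv\,e^{X(t)/R}.\tag{12}$$
Call $t$ a *contact time* if $N(t,X(t))=K$. Near every other positive time, $X'=v$.

**Lemma 6.** Let $\bar N(y)=Ke^{-y/\sqrt\nu}+R^{-2}e^{-y/R}$. For all $t\ge0$, $y\ge0$ and $x\in\mathbb R$:

(a) $N(t,X(t)+y)<\bar N(y)$.

(b) $\int_x^\infty d\le(X(t)-x)_++o(v)$ and $b(t,x)\le\beta(X(t)-x)_++o(v)$.

(c) $\int_x^\infty w\le2Re^{(X(t)-x)/R}$.

(d) $Q(t,X(t)+1)\le1$ and $Q(t,x)\le Re^{(X(t)-x)/R}$.

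*Proof.* Suppose first that the non-strict form of (a) holds up to time $t$. Since $d_t+d\le u$, for $x\ge X(t)$ we have
$$\int_x^\infty d(t)\le\sup_{\tau\le t}N(\tau,x)\le\bar N(x-X(t)).$$
For $y_0=3\sqrt\nu\log(1/\nu)$, both $y_0$ and $\bar N(y_0)$ are $o(v)$. With $d\le1$ and (10), this gives (b). It also follows that $\int_x^\infty d(\tau)\le Re^{(X(t)-x)/R}$ for all $x$ and all $\tau\le t$. Then (9) gives (c).

The ratio $N(t,X(t)+y)/\bar N(y)$ vanishes at $t=0$ and is less than $1$ at $y=0$. It tends to $0$ as $y\to\infty$, locally uniformly in $t$. So if (a) fails, there is a first time $t$ at which equality holds, at some $y>0$. Put $x=X(t)+y$.

For $\tau\le t$ we have $N(\tau,x)\le\bar N(y+v(t-\tau))$, so $N_t(t,x)\ge v|\bar N'(y)|$. At the same point,
$$N_x=\bar N',\qquad\nu N_{xx}\le\sqrt\nu\,|\bar N'|,\qquad\int_x^\infty F\le2R^{-4}e^{-y/R}\le2R^{-1}|\bar N'| .$$
Then (11) and (b) give $v\le\sqrt\nu+o(v)+2/R$, which is false. So (a)–(c) hold for all time.

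Finally, let $y=x-X(t)\ge1$. On $[x,\infty)$ we have $1-g\le H$, so
$$Q(t,x)\le\int_0^tN(\tau,x)\,d\tau\le\frac1v\int_y^\infty\bar N\le e^{-y/R}.$$
Together with $1-g\le1$, this gives (d). ∎

### 5.4 The front advances at a speed of order one

**Proposition 7.** There are $T,L_1$, depending only on $\beta$, such that for large $R$ and all $t\ge0$,
$$X(t+T)\ge X(t)+1,\qquad X(t+1)\le X(t)+64,\qquad N(t,X(t)-L_1)\ge\sqrt R .$$

*Proof.* The constant $T$ is chosen in Step 5, in terms of constants that do not depend on $T$. We argue by induction on a time horizon $t_*$, assuming
$$X(t)-X(\tau)\ge\frac{t-\tau}{2T}-1\qquad(0\le\tau\le t\le t_*).\tag{13}$$
This is trivial for $t_*=T$. We shall deduce that $X(\tau+T)\ge X(\tau)+1$ whenever $\tau+T\le t_*$. Every interval of length $2T$ in $[0,t_*+T]$ begins with an interval of length $T$ in $[0,t_*]$. So (13) then holds with $t_*+T$ in place of $t_*$.

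In Steps 1–5 all times are at most $t_*$, and all estimates are uniform in $t_*$.

**Step 1: tissue behind the front is destroyed.** We claim
$$g(t,x)\le R^{-2}\qquad\text{for }-R\le x\le X(t)-2.\tag{14}$$
For $x\le0$ this holds because $h_0=0$. Let $x>0$. There is a contact time $t_1\le t$ with $X(t_1)\in[x+1,x+2]$. Otherwise $X$ would take time $1/v$ to cross this interval, contradicting (13).

By Lemma 6(b), $b\le3\beta$ on $[0,t_1]\times[x,\infty)$. So for times up to $t_1$, the function $\zeta(y)=1-e^{-3\beta(y-x)_+/\nu}$ satisfies $\nu\zeta''+b\zeta'\le3\beta\delta_x$. Test the equation for $u$ with $\zeta$, and use Lemma 6(c) and (12):
$$\frac K2\le\int u(t_1)\zeta\le3\beta H(t_1,x)+\int_0^{t_1}\!\!\int_x^\infty F=3\beta H(t_1,x)+o(1).$$
Since $K=(\log R)^2$, we get $H(t_1,x)\ge2\log R$. This proves (14).

Now isolate the damage produced at the front. Put
$$j=ug\,\mathbf 1_{\{x\ge X(t)-2\}},\qquad d_1(t)=\int_0^te^{-(t-\tau)}j(\tau)\,d\tau,\qquad z(t)=\int j\,dx,\qquad Z(t)=\int_0^tz ,$$
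all extended by zero to $t<0$. We claim
$$d\ge d_1,\qquad\int_{X(t)-R}^\infty(d-d_1)\,dx=o(1).\tag{15}$$

Let $d_2$ be defined like $d_1$ but without the indicator. Then $d\ge d_2\ge d_1$. Since $ug=-g_t$, (14) gives $d_2-d_1\le R^{-2}\mathbf 1_{\{x\le X(t)\}}$ for $x\ge-R$. The function $p=(h-g)+(d-d_2)$ vanishes initially and satisfies
$$p_t\le(\sigma+\rho)R^{-6}(1-g).$$
By Lemma 6(d) and (12), $\int_{X(t)-R}^\infty p=O(R^{-4}/v)$. Since $d-d_2\le p$, this proves (15).

Next, for $\tau\le t$ and $\Delta=X(t)-X(\tau)$, we have
$$(1-R^{-2})\Delta-4\ \le\int_\tau^t\!\!\int_{X(\tau)}^{X(t)}j\ \le\ Z(t)-Z(\tau)\ \le\ \Delta+4.\tag{16}$$
For the upper bound, $Z(t)-Z(\tau)\le Q(t,X(\tau)-2)\le\Delta+4$. For the lower bound, let $X(\tau)+1\le y\le X(t)-2$. By (14),
$$\int_\tau^tj(t',y)\,dt'\ge g(\tau,y)-R^{-2}.$$
Integrate in $y$ and use $Q(\tau,X(\tau)+1)\le1$.

**Step 2: $X$ advances by less than $64$ in any time interval of length at most $1$.** Otherwise there are $\tau<t_0<t_1\le\tau+1$ with
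$$X(t_0)=x_0:=X(\tau)+50,\qquad X(t_1)=x_0+14 .$$
For $t\in[t_0,t_1]$, (16) and Lemma 6(b) give
$$\int_{X(\tau)}^{x_0}d(t)\ge\frac{45}e>16,\qquad\int_{x_0}^\infty d(t)\le14+o(1).$$
By (10), $b<0$ on $[x_0,x_0+14]$. Farther right, $b\le o(1)$ by Lemma 6(b). Hence
$$N_t\le\nu N_{xx}-N_x+1\qquad\text{on }[t_0,t_1]\times[x_0+1,\infty).$$
In this region $N(t_0,\cdot)\le\bar N(1)\le1$ and $N\le K+O(R^9)\le R^{10}$. Since $R=e^{1/\nu}$, the maximum principle gives
$$N(t,x)\le1+(t-t_0)+R^{\,10-(x-x_0-1)+2(t-t_0)} .$$
Thus $N(t,x_0+13)\le3<K$ on $[t_0,t_1]$. It follows that $X(t_1)\le x_0+13+v$, a contradiction.

By (16), we now have $Z(t)-Z(t-y)\le68(1+y)$ for $y\ge0$. Hence
$$M(t):=\int d_1(t,x)\,dx=\int_0^\infty e^{-y}z(t-y)\,dy\le136 .$$

**Step 3: the drift behind the front outruns the front.** Put $W=R^{1/4}$, so that $W=o(\ell)$. Let $x\ge X(t)-W$. The region $y<X(t)-R$ contributes at most $\beta\ell e^{-(R-W)/\ell}=o(1)$ to $b(t,x)$ in (10). By (15), we may therefore replace $d$ by $d_1$ in the formula for $b$, with error $o(1)$. In particular,
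$$|b(t,x)|\le\beta M(t)+o(1)\qquad(x\ge X(t)-W).\tag{17}$$

Because $\beta>1$, we can choose an integer $n\ge1$ with $\beta(1-2e^{-n})=:1+3\theta>1$. Put $L=64n+2$. By Step 2, the part of $d_1(t)$ produced during $[t-n,t]$ is supported in $[X(t)-L,\infty)$. By Lemma 6(b), all but $o(1)$ of its mass lies in $[X(t)-L,X(t)]$.

Let $X(t)-W\le x\le X(t)-L$. For $y\in(X(t)-L,X(t)]$ the kernel $\operatorname{sgn}(y-x)e^{-|x-y|/\ell}$ equals $1-o(1)$. For the older part of $d_1$ we bound the kernel below by $-1$. This gives
$$b(t,x)\ge b_-(t):=\beta\int_0^\infty\operatorname{sgn}(n-y)\,e^{-y}z(t-y)\,dy-\varepsilon_R ,$$
with a constant $\varepsilon_R=o(1)$.

By Step 2, $Z(t-y)-Z(\tau-y)$ differs from $Z(t)-Z(\tau)$ by at most $68(1+y)$. Therefore
$$\int_\tau^tb_-\ge(1+3\theta)\big(Z(t)-Z(\tau)\big)-136\beta-\varepsilon_R(t-\tau).$$
Apply (16) and then (13). With $\omega=\theta/(2T)$ and a constant $C_1$ depending only on $\beta$, we obtain
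$$\int_\tau^tb_-\ \ge\ X(t)-X(\tau)+\omega(t-\tau)-C_1.\tag{18}$$

**Step 4: the cluster stays with the front and is replenished.** Let $B$ be a Brownian motion with variance $2\nu t$, and let $Y$ solve $dY=b(t,Y)\,dt+dB$. Duhamel's formula for $u$ gives, for $\tau\le t$,
$$
\begin{aligned}
N(t,x)={}&e^{-(t-\tau)/\eta}\int u(\tau,y)\,\mathbb P_{\tau,y}(Y_t\ge x)\,dy\\
&+\int_\tau^te^{-(t-t')/\eta}\int F(t',y)\,\mathbb P_{t',y}(Y_t\ge x)\,dy\,dt',
\end{aligned}\tag{19}
$$
where $\eta=R^6$. Put $L_1=L+C_1+1$. We claim
$$\mathbb P_{t_0,y}\big(Y_t\ge X(t)-L_1\big)\ge\tfrac12\qquad\text{if }y\ge X(t_0)-L\text{ and }t_0\le t\le t_0+\eta.\tag{20}$$

Let
$$S_t=\max_{t_0\le\tau\le t}[B_\tau-B_t-\omega(t-\tau)].$$
By time reversal and the exponential martingale inequality,
$$\mathbb P(S_t>a)\le e^{-\omega a/\nu}=R^{-\omega a}.$$
On a unit time interval, $S$ exceeds its initial value by at most the oscillation of $B$. A union bound over at most $R^6+1$ intervals shows that, with probability $1-o(1)$, $S\le W/2$ throughout $[t_0,t_0+\eta]$.

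The lag $\mathcal L_t=X(t)-L-Y_t$ is initially nonpositive. Up to the first time it reaches $W-L$,
$$\mathcal L_t\le C_1+S_t .$$
Indeed, if $\mathcal L_t>0$, apply (18) from the last zero of $\mathcal L$ before $t$. So on the event just described, $\mathcal L$ does not reach $W-L$. Since also $\mathbb P(S_t>1)\le R^{-\omega}$, (20) follows.

For $t\le\eta$, (8), (19) and (20) give $N(t,X(t)-L_1)\ge R/(2e)$.

For $t>\eta$ we use the source term. By (10) and the localization in Step 3,
$$\int_{X(t')}^{X(t')+\ell}w\ \ge\ \frac14\int_{X(t')-L}^{X(t')}d-o(1)\ \ge\ \frac{Z(t')-Z(t'-1)}{4e}-o(1).$$
By (13) and (16),
$$\int_{t-\eta}^t\big(Z(t')-Z(t'-1)\big)\,dt'\ge Z(t-1)-Z(t-\eta)\ge\frac\eta{3T}.$$
Since $F\ge\frac12R^{-5}w$, (19) and (20) give
$$N(t,X(t)-L_1)\ge\frac R{4e}\Big(\frac1{12eT}-o(1)\Big).$$
In both cases,
$$N(t,X(t)-L_1)\ge\sqrt R.\tag{21}$$

**Step 5: the front cannot stall.** Put
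$$C_2=141\beta+1,\qquad L_2=L_1+C_2+1,\qquad T=(L_2+1)^2 .$$
These constants depend only on $\beta$. Suppose that $\tau+T\le t_*$ and $X(\tau+T)<X(\tau)+1$.

Since $M'=z-M$, (16) gives $\int_\tau^{\tau+T}M\le136+5$. By (17),
$$\int_\tau^{\tau+T}\sup_{x\ge X(t)-W}|b(t,x)|\,dt\le C_2 .$$

Consider the event that $B_t-B_\tau>-1$ on $[\tau,\tau+T]$ and $B_{\tau+T}-B_\tau\ge L_2$. By the reflection principle its probability is
$$\mathbb P(L_2\le B_T\le L_2+2)\ge(4\pi\nu T)^{-1/2}e^{-1/(4\nu)}\ge R^{-1/4}.$$
On this event, a path with $Y_\tau\ge X(\tau)-L_1$ stays in the region $x\ge X(t)-W$ and ends with $Y_{\tau+T}\ge X(\tau)+1$. By (19) and (21),
$$N(\tau+T,X(\tau)+1)\ge e^{-T/\eta}R^{1/4}>K .$$
This contradicts $N(\tau+T,X(\tau+T))\le K$.

The induction is complete. So Steps 2, 4 and 5 hold for all time, and they give the three assertions. ∎

### 5.5 Proof of Theorem 1(a)

By Proposition 7,
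$$t/T-1\le X(t)\le64(t+1).$$
Lemma 6(a),(c), evenness and (3) give $s_+\le64R^3\sqrt{\log R}$.

For the lower bound, the interval $[X(t)-L_1,X(t)]$ always carries $u$-mass at least $\sqrt R-K\ge1$. Return to the original variables, and let $\hat X(t)$ be the position of the front. This interval now has length less than $1$, so $\inf_tI(t,\hat X(t))>0$.

Proposition 5 then bounds $\min(d,m,c)$ below, uniformly, at all points $(t',\hat X(t))$ with $t_0\le t\le t'-1$. At time $t'$ these points fill the interval $[\hat X(t_0),\hat X(t'-1)]$. The mirror interval is covered by evenness, and the bounded interval between them by Theorem 2(i). Hence $s_-\ge T^{-1}R^3\sqrt{\log R}$. ∎

## 6. Reciprocal attraction: proof of Theorem 3

**Upper bound.** We use the symmetrization familiar from the Keller–Segel virial identity, with an exponential weight.

We have $v=k(|\cdot|)*u$, where the Bessel kernel $k$ is decreasing and has an integrable gradient. So $\nabla v$ is bounded. It follows that $u$ has Gaussian tails on bounded time intervals and is uniformly Hölder continuous for $t\ge1$.

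Let $\mathbf e$ be a unit vector and $\psi(x)=e^{x\cdot\mathbf e}$. Exchanging $x$ and $y$ gives
$$\int u\,\nabla v\cdot\nabla\psi=\frac12\iint u(x)u(y)\,\frac{k'(|x-y|)}{|x-y|}\,(x-y)\cdot\big(\nabla\psi(x)-\nabla\psi(y)\big)\,dx\,dy .$$
This is nonpositive, because $k'\le0$ and $\psi$ is convex. Since $\Delta\psi=\psi$, we get $\frac d{dt}\int u\psi\le2\int u\psi$. Therefore
$$\int u(t,x)\,e^{x\cdot\mathbf e-2t}\,dx\le\int u_0\,e^{|x|}\,dx .$$
Taking $\mathbf e=x_0/|x_0|$ shows that the mass of $u(t)$ in the unit ball around $x_0$ is at most $Ce^{2t-|x_0|}$. Hölder continuity then gives the upper bound.

**Lower bound.** The proof of Proposition 5 applies with $u$ in place of $m$ and unit balls in place of intervals.

- Step 1 is again the Gaussian lower bound of [13].
- In Step 2, the limit $\bar u$ solves a linear equation with bounded coefficients and vanishes for $t\le-1$. So it vanishes identically, and the translates of $\nabla v$ tend to $0$.
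- Step 3 is immediate for $s<2$, since $P(T,y)=(4\pi T)^{-n/2}e^{T-|y|^2/4T}$.
- Step 4 is unchanged, with forcing term $-uV-\chi\nabla\cdot(V\nabla v)$.

**Boundedness for $n=1$** (compare [6, §1.2]). Let $\psi=e^{-\epsilon|x-x_0|}$ with $\epsilon\le\sqrt\Lambda$. Young's convolution inequality gives $\int\psi u|v_x|\le C_\Lambda\int\psi u^2$. Hence
$$\frac d{dt}\int u\psi\le(1+\epsilon^2)\int u\psi-(1-C_\Lambda\chi\epsilon)\int u^2\psi .$$
For small $\epsilon$ this bounds $\int u\psi$ uniformly in $t$ and $x_0$. So $v_x$ is bounded, and the Duhamel argument of Lemma 4 bounds $u$. ∎
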